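\documentclass[a4paper,oneside,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{q}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Sy}{\mathrm S}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\interior}{int}

\title[Hamiltonian isotopic symplectizations]{Legendrians with Hamiltonian isotopic symplectizations: the sharp dimension and formally isotopic examples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

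\begin{abstract}
Every closed contact manifold of dimension at least $9$ contains infinitely many pairwise non-diffeomorphic closed Legendrian submanifolds with Hamiltonian isotopic symplectizations, and the bound $9$ is optimal. In the standard sphere of dimension at least $11$, we also find infinitely many Legendrian isotopy classes which are formally isotopic and have Hamiltonian isotopic symplectizations.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $(M,\xi)$ is a closed connected contact manifold of dimension $2n-1$, with $\xi$ cooriented, and $d=n-1$. A contact form $\alpha$ identifies the symplectization $\Sy M$ with $\R\times M$ equipped with the Liouville form $e^s\alpha$. The symplectization of a closed Legendrian submanifold $\Lambda$ is the Lagrangian cylinder $\Sy\Lambda=\R\times\Lambda$. We write $\Lambda\approx\Lambda'$ if $\Sy\Lambda$ and $\Sy\Lambda'$ are Hamiltonian isotopic, with no condition at infinity on the isotopy.

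Legendrian isotopic submanifolds are related in this way, and Courte \cite{Cou16} showed that the converse fails. For $2n-1\geq11$ he found in every $M$ a pair $\Lambda\approx\Lambda'$ of non-diffeomorphic Legendrians. In dimension $15$ he also found a smoothly isotopic pair with different rotation classes. Since both pairs are told apart by topological invariants, two problems remain.

\begin{q}
In which dimensions can $\approx$ change the diffeomorphism type? If $\Lambda\approx\Lambda'$ and the two are formally isotopic, are they Legendrian isotopic?
\end{q}

\begin{thm}\label{thm:main}
Let $(M,\xi)$ be a closed contact manifold of dimension $2n-1$.
\begin{enumerate}
\item If $2n-1\geq9$, then $M$ contains infinitely many closed connected orientable Legendrian submanifolds which are pairwise non-diffeomorphic and have pairwise Hamiltonian isotopic symplectizations. They can be taken simply connected and homeomorphic in dimension $9$, and pairwise non-homeomorphic in dimension at least $11$.
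\item If $2n-1\leq7$, closed Legendrian submanifolds with Hamiltonian isotopic symplectizations are diffeomorphic, provided in dimension $7$ that they are orientable or that $M$ is spin.
\end{enumerate}
\end{thm}

In particular the standard sphere contains non-diffeomorphic examples exactly when its dimension is at least $9$. More precisely, the manifolds that occur can be listed in every dimension.

\begin{thm}\label{thm:list}
Let $\Lambda\subset M$ be a closed connected Legendrian submanifold. A closed manifold $N$ is diffeomorphic to a Legendrian $\Lambda'\approx\Lambda$ if and only if $\R\times N$ is diffeomorphic to $\R\times\Lambda$.
\end{thm}

The second problem has a negative answer in all dimensions $2n-1\geq 9$.

\begin{thm}\label{thm:formal}
Let $M$ be the standard contact sphere of dimension at least $11$, or the $9$-dimensional unit cotangent bundle of $N\times\Sp^1$ for a suitable closed $4$-manifold $N$. Then $M$ contains infinitely many closed connected Legendrian submanifolds which are pairwise formally isotopic, have pairwise Hamiltonian isotopic symplectizations, and are pairwise not Legendrian isotopic.
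\end{thm}

The construction in section \ref{sec:inv} is Courte's. It rests on the flexible Lagrangians of Eliashberg, Ganatra and Lazarev \cite{EGL20}. We observe that it needs only a smooth inverse of the Lagrangian, rather than the s-cobordism theorem for it, and this lets exotic $4$-manifolds in. The infinite families in higher dimensions use Nil groups, as in \cite{FH67} and especially \cite{NNP23}.

Theorem \ref{thm:formal} needs two further ingredients: doubles of h-cobordisms preserve the formal class, and certain Legendrians restrict the Whitehead torsion of their Lagrangian self-cobordisms. We obtain one such restriction from a theorem of Abouzaid and Kragh \cite{AK18}, and another from the difference function of a cobordism, as studied by Sabloff and Traynor \cite{ST13}. Torsion of generating functions goes back to Eliashberg and Gromov \cite{EG98}. It was used to separate formally isotopic Legendrians by \'Alvarez-Gavela and Igusa \cite{AI21}; see also \cite{AIS26}, and \cite{Sua17,DG18} for Floer-theoretic relatives. Non-isotopic Legendrians with concordances in both directions appear in \cite{DG24,Gol24}, whereas here the two cobordisms must be inverse to each other.

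We do not decide whether $\approx$ implies Legendrian isotopy in dimensions $3$, $5$ and $7$, nor whether theorem \ref{thm:formal} holds in $\Sp^9$. For the analogous problem about contact $3$-manifolds, see \cite{Iid26}.

\section{Invertible cobordisms, smooth and Lagrangian}\label{sec:inv}

We use the language of \cite[section 2]{Cou16}. An \emph{exact Lagrangian cobordism} $(L;\Lambda,\Lambda')$ is a properly embedded Lagrangian $L\subset\Sy M$ which equals $\Sy\Lambda$ for $s\ll0$ and $\Sy\Lambda'$ for $s\gg0$, and on which $e^s\alpha$ has a primitive that is constant at each end. The same letter denotes the compact cobordism obtained by truncating the ends. We write $L\sim L'$ if $L$ and $L'$ are isotopic through such cobordisms with fixed ends.

Stacking $L'$ on top of $L$ gives a composition $L\odot L'$. On equivalence classes it is associative and has the cylinders as units, so we may speak of \emph{invertible} exact Lagrangian cobordisms. For instance, the trace of a Legendrian isotopy is invertible and diffeomorphic to a product.

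\begin{prop}[{\cite[proposition 2.7]{Cou16}}]\label{prop:mazur}
We have $\Lambda\approx\Lambda'$ if and only if there is an invertible exact Lagrangian cobordism from $\Lambda$ to $\Lambda'$.
\end{prop}

A smooth cobordism is \emph{invertible} if there is another one whose two compositions with it are products. For closed connected manifolds $N$ and $N'$, there is an invertible cobordism between them if and only if $\R\times N\cong\R\times N'$, and invertible cobordisms are h-cobordisms \cite[propositions 3.3 and 3.11]{HJ18}. Conversely, by a theorem of Stallings, every h-cobordism of dimension at least $5$ is invertible (\cite{Sta65}, see also \cite{HJ18}).

\begin{thm}\label{thm:embed}
Let $n\geq4$ and let $\Lambda\subset M$ be a closed connected Legendrian submanifold. Every smooth invertible cobordism starting from $\Lambda$ embeds in $\Sy M$, relative to $\Lambda$, as an invertible exact Lagrangian cobordism.
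\end{thm}

\begin{dfn}
An \emph{adapted pair} for $L$ consists of a Liouville vector field $X$ on $\Sy M$, tangent to $L$ and equal to $\partial_s$ at both ends, and a proper Morse function for which $X$ is a pseudo-gradient. We call $L$ \emph{subcritical} if it has an adapted pair with no critical point of index $n$.
\end{dfn}

Adapted pairs can be stacked, so a composition of subcritical cobordisms is subcritical. Subcritical cobordisms are flexible in the sense of \cite{EGL20,Cou16}. The first of our three lemmas is therefore a special case of \cite[lemma 3.4]{Cou16}, which holds whenever $\dim M\geq5$. The other two follow the proof of \cite[theorem 3.2]{Cou16}.

\begin{lem}\label{lem:cancel}
Let $n\geq3$. A subcritical Lagrangian cobordism diffeomorphic to $[0,1]\times\Lambda$ has an adapted pair without critical points.
\end{lem}

\begin{lem}\label{lem:embed}
Let $n\geq4$. Every h-cobordism $L$ starting from a closed connected Legendrian $\Lambda$ embeds in $\Sy M$, relative to $\Lambda$, as a subcritical Lagrangian cobordism.
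\end{lem}

\begin{proof}
Since $L$ is connected with non-empty upper boundary, it is built on $\Lambda$ with handles of index between $1$ and $n-1$. The attaching sphere of a handle is isotropic, and its normal framing in the Legendrian complexifies to a framing of its symplectic normal bundle. The Weinstein handle attached with these data contains the given handle as a Lagrangian tangent to the Liouville field \cite[section 2]{EGL20}. Attaching the handles in turn, we get a subcritical Weinstein cobordism $(W_1;M,M_1)$ containing $L$, with Legendrian upper boundary $\Lambda_1\subset M_1$.

Now $W_1$ retracts onto $M\cup L$, hence onto $M$. It is built on $M_1$ with handles of index at least $n+1$, so $\pi_1M_1\cong\pi_1W_1$. By duality $W_1$ is an h-cobordism. As $2n\geq8$, it has an inverse $W_2$ with handles of index $2$ and $3$ only \cite{Mil66}. The almost complex structure along $M_1$ extends over $W_2$, which retracts onto $M_1$. By \cite[theorem 13.1]{CE12}, $W_2$ carries a Weinstein structure with these indices extending the contact structure of $M_1$. It is subcritical because $3<n$.

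The stable manifolds of $W_2$ meet $M_1$ in dimension at most $2$, and $2+d<2n-1$. After changing the gluing by a small contact isotopy, they miss $\Lambda_1$. The Liouville flow then prolongs $L$ by a cylinder across $W_2$.

The subcritical cobordism $W_1\cup W_2$ is smoothly a product, so it is homotopic to a Weinstein cobordism without critical points \cite[corollary 14.2]{CE12}. By \cite[proposition 11.8]{CE12} its completion is symplectomorphic to $\Sy M$, by a map which is the identity at the negative end and preserves the Liouville field at the positive end. The image of $L$ is the required cobordism.
\end{proof}

\begin{lem}\label{lem:right}
Let $n\geq4$ and let $(L;\Lambda,\Lambda')$ be a connected subcritical Lagrangian cobordism which is smoothly invertible. Then there is a cobordism $(L';\Lambda',\Lambda)$ with the same properties such that $L\odot L'\sim\Sy\Lambda$.
\end{lem}

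\begin{proof}
By lemma \ref{lem:embed}, a smooth inverse of $L$ embeds as a subcritical cobordism $(L_1;\Lambda',\Lambda_1)$. By lemma \ref{lem:cancel}, $L\odot L_1$ has an adapted pair whose vector field $X$ has no zero. Let $\psi$ be the diffeomorphism of $\Sy M$ which is the identity at the negative end and sends $\partial_s$ to $X$. It is symplectic, it takes $\Sy\Lambda$ to $L\odot L_1$, and at the positive end it is the lift of a contactomorphism taking $\Lambda$ to $\Lambda_1$. So $\psi^{-1}(\Sy\Lambda_1)$ is a subcritical product cobordism from $\Lambda_1$ to $\Lambda$. Put $L'=L_1\odot\psi^{-1}(\Sy\Lambda_1)$.

If $\varphi_T$ is the translation by $T$, the cobordisms $\varphi_T\psi^{-1}\varphi_{-T}\psi(\Sy\Lambda)$, $T\geq0$, all have both ends equal to $\Lambda$. For $T=0$ we get $\Sy\Lambda$, and for large $T$ we get $L\odot L'$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:embed}]
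Embed the cobordism as a subcritical $(L;\Lambda,\Lambda')$ by lemma \ref{lem:embed}. Applying lemma \ref{lem:right} twice gives $L\odot L'\sim\Sy\Lambda$ and $L'\odot L''\sim\Sy\Lambda'$. Then $L\sim L\odot L'\odot L''\sim L''$, so $L'$ is a two-sided inverse.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:list}]
Hamiltonian isotopic cylinders are diffeomorphic. Conversely, suppose that $\R\times N\cong\R\times\Lambda$. If $d\leq2$, then $N$ is homotopy equivalent, hence diffeomorphic, to $\Lambda$. If $d\geq3$, apply theorem \ref{thm:embed} and proposition \ref{prop:mazur} to an invertible cobordism from $\Lambda$ to $N$.
\end{proof}

\section{Doubles and formal isotopy}

A \emph{formal Legendrian embedding} is an embedding $f:N\to M$ together with a homotopy of injective bundle maps $TN\to TM$ over $f$, from $df$ to a map whose image is Lagrangian in $\xi$ \cite{Mur12}. Two Legendrian submanifolds are \emph{formally isotopic} if they have parametrizations that are joined by a path of formal Legendrian embeddings. The \emph{double} of a cobordism $L$ is $L\cup\overline L$, where $\overline L$ is $L$ turned upside down.

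\begin{prop}\label{prop:double}
In the setting of theorem \ref{thm:embed}, the double of a smooth invertible cobordism $L$ embeds as an invertible exact Lagrangian cobordism from $\Lambda$ to a Legendrian which is formally isotopic to $\Lambda$.
\end{prop}

\begin{proof}
By theorem \ref{thm:embed}, we can embed $L$ as an invertible cobordism $(L;\Lambda,\Lambda_1)$, and then $\overline L$ as an invertible cobordism $(K;\Lambda_1,\Lambda_2)$. It remains to show that $\Lambda_2$ is formally isotopic to $\Lambda$.

Let $P\subset\R\times M$ be an $n$-dimensional submanifold whose ends are cylinders over Legendrians. Call $P$ \emph{formally Lagrangian} if the inclusion of $TP$ is homotopic to a map $\Phi$ with Lagrangian image, through injective bundle maps that are fixed at the ends. Suppose $v$ is a nowhere vanishing vector field on $P$ equal to $\partial_s$ at the ends. Then we may assume that
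\begin{equation}\label{eq:split}
\Phi(v)=\partial_s.
\end{equation}
Indeed $\dim P<2n-1$, so $\Phi(v)$ is homotopic to $\partial_s$ among nowhere vanishing sections, relative to the ends. This homotopy is covered by symplectic automorphisms of the bundle. When \eqref{eq:split} holds, the image of $\Phi$ has the form $\R\partial_s\oplus\ell$ with $\ell\subset\xi$ Lagrangian. Such planes are preserved by the reflection $r(s,x)=(-s,x)$.

Let $L'$ be a Lagrangian inverse of $L$. It is an h-cobordism, so it carries a vector field $v$ as above. Hence $r(L')$ is a formally Lagrangian cobordism from $\Lambda$ to $\Lambda_1$. Stacking $K$ on it gives a formally Lagrangian cobordism $P$ from $\Lambda$ to $\Lambda_2$. As a manifold, $P$ is $L\odot L'$ turned upside down, so it is a product.

Thus $P$ is a smooth concordance of codimension $n\geq3$. By Hudson's theorem \cite{Hud70}, it is isotopic relative to its ends to the trace of a smooth isotopy $f_s:\Lambda\to M$ from $\Lambda$ to $\Lambda_2$. This trace is again formally Lagrangian. We therefore have a homotopy of injective maps
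\[\Phi_u:\R\partial_s\oplus T\Lambda\to\R\partial_s\oplus TM,\qquad u\in[0,1],\]
fixed at the ends, with $\Phi_0=\mathrm{id}\oplus df_s$ and $\Phi_1$ Lagrangian. By \eqref{eq:split} we may assume $\Phi_1(\partial_s)=\partial_s$.

Now $\Phi_u(\partial_s)$ is a nowhere vanishing section of a bundle of rank $2n$ over the space of triples $(x,s,u)$, and it equals $\partial_s$ on the boundary. That space has dimension $n+1<2n-1$. So, after composing with a homotopy of bundle automorphisms fixed on the boundary, we have $\Phi_u(\partial_s)=\partial_s$ everywhere. Passing to the quotients by $\partial_s$ turns $(f_s,\Phi_u)$ into a path of formal Legendrian embeddings from $\Lambda$ to $\Lambda_2$.
\end{proof}

\section{Whitehead torsion of Lagrangian self-cobordisms}

We refer to \cite{Mil66} for the following facts. An h-cobordism $(L;N,N')$ has a torsion $\tau=\tau(L)=\tau(L,N)\in\Wh(\pi_1N)$, which is additive under composition. Every value occurs if $d=\dim N\geq5$. If $N$ is orientable, then $\tau(L,N')=(-1)^d\overline\tau$, where the bar is the standard involution. Consequently
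\begin{equation}\label{eq:torsion}
\tau(L\cup\overline L)=\tau+(-1)^d\overline\tau,\qquad \tau(N'\to N)=(-1)^d\overline\tau-\tau,
\end{equation}
where $N'\to N$ is the homotopy equivalence induced by $L$.

\subsection*{Conormals}

Let $N$ be a closed connected manifold and $M$ the unit cotangent bundle of $N\times\Sp^1$. Let $\Lambda_0\cong N$ be the positive conormal of $N\times\{0\}$.

\begin{prop}\label{prop:conormal}
Every exact Lagrangian h-cobordism from $\Lambda_0$ to itself has zero torsion.
\end{prop}

\begin{proof}
Here $\Sy M$ is the complement of the zero section in $T^*(N\times\Sp^1)$. The cobordism $L$ retracts onto $\Lambda_0$, so it lifts to $T^*N\times\R^2$, where $\R^2=T^*\R$ has coordinates $(\theta,p)$. Its ends are $N\times\{\theta=0,\ 0<p<\eps\}$ and $N\times\{\theta=m,\ p\gg0\}$ for some $m\in\Z$. Attach $N\times\{\theta\leq0,\ p=0\}$ to the negative end and round the corner. The result is embedded, because the rest of $L$ stays away from the zero section.

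Outside a compact set, this Lagrangian equals $N\times\gamma$ for a properly embedded line $\gamma\subset\R^2$ whose two sides have infinite area. An area-preserving diffeomorphism takes $\gamma$ to the $\theta$-axis. We get a Lagrangian in $T^*(N\times\R)$ which is the zero section outside a compact set. Closing up $\R$ into a long circle gives a closed Lagrangian $K\subset T^*(N\times\Sp^1)$.

Cut $K$ along a slice $N\times\{\theta\}$ of the zero section. The result retracts onto that slice, so the Liouville form is exact on it. The Liouville class of $K$ is thus a multiple of $[d\theta]$, and a fibrewise translation makes $K$ exact.

By \cite{AK18}, a closed exact Lagrangian in the cotangent bundle of a closed connected manifold projects to the base by a simple homotopy equivalence. In our case the projection is glued from an identity map and a map $L\to N\times[0,1]$ which is the identity on the boundary. The latter has torsion $-\tau(L)$. By the sum formula, $\tau(L)$ dies in $\Wh(\pi_1N\times\Z)$. Since $\Wh(\pi_1N)$ is a retract of this group, $\tau(L)=0$.
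\end{proof}

\begin{cor}\label{cor:conormal}
For $\Lambda\approx\Lambda_0$, the torsion in $\Wh(\pi_1N)$ of an invertible exact Lagrangian cobordism from $\Lambda_0$ to $\Lambda$ depends only on the Legendrian isotopy class of $\Lambda$. If $\dim N\geq5$, this invariant takes every value.
\end{cor}

\begin{proof}
Let $L$ and $L'$ be two such cobordisms with isotopic upper ends. Compose $L$, the trace of the isotopy and an inverse of $L'$. Identifying all fundamental groups through the projection $M\to N$, we get a self-cobordism of $\Lambda_0$ with torsion $\tau(L)-\tau(L')$. The last assertion follows from theorem \ref{thm:embed}.
\end{proof}

\subsection*{Flying saucers}

Let $D\subset\R^d$ be a compact connected domain with smooth boundary. Write $D=\{h\geq0\}$, where $0$ is a regular value of $h$, and $h|_D$ is a small Morse function. The function $w^3/3-h(x)w$ generates the embedded Legendrian
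\[\Lambda_D=\bigl\{\bigl(x,\,-w\,d_xh,\,-\tfrac23w^3\bigr):w^2=h(x)\bigr\}\subset J^1\R^d,\]
which is diffeomorphic to the double $\partial(D\times[0,1])$ of $D$. After rescaling, it fits in a Darboux chart of any $M$. We also regard $J^1\R^d$ as the complement of a point in the standard sphere $\Sp^{2n-1}$.

For $d\geq5$ we make the following choice of $D$. Take a link in $\Sp^3\subset\Sp^4$ with two unknotted components and linking number $4$. Remove from one hemisphere a neighbourhood of a standard disc bounded by the first component. Add a neighbourhood of a disc bounded by the second component in the other hemisphere. This gives a domain in $\R^4$ with handles of index $0,1,2$ and fundamental group $G=\Z/4$. Let $D_0\subset\R^{d-1}$ be its product with a disc, and put
\begin{equation}\label{eq:D}
D=D_0\times\Sp^1\subset\R^d,\qquad N=\partial(D\times[0,1])=\partial(D_0\times[0,1])\times\Sp^1,\qquad\pi=G\times\Z.
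\end{equation}
The handles of $D_0\times[0,1]$ have coindex at least $3$. So the fold map $N\to D$ and the inclusion of $D$ as one half of $N$ induce isomorphisms $\pi_1N\cong\pi_1D\cong\pi$. Note that $\Aut\pi$ is finite.

\begin{thm}\label{thm:finite}
For $D$ as in \eqref{eq:D}, there is a finite subset of $\Wh(\pi)$ containing the torsion of every invertible exact Lagrangian cobordism from $\Lambda_D$ to itself in $\Sy\Sp^{2n-1}$.
\end{thm}

We need two lemmas. The first is an algebraic form of the fact, proved in \cite{NNP23}, that self-equivalences of the product of a circle and a lens space are simple.

\begin{lem}\label{lem:simple}
Let $C$ be the cellular chain complex of $N$, or of $(D,\partial D)$, with coefficients in $\Z\pi$. Every $\Z\pi$-linear chain self-equivalence $\varphi$ of $C$ has zero torsion.
\end{lem}

\begin{proof}
Write $\Z\pi=\Z G[g^{\pm1}]$. Because of the factor $\Sp^1$, there is a finite based $\Z G$-complex $B$ such that $C$ is the cone of $g-1$ on $B[g^{\pm1}]$. Thus $C$ consists of pairs $(x,y)$, with $\partial(x,y)=(\partial x+(g-1)y,-\partial y)$. Let $g$ act trivially on $B$. The map $q:C\to B$, $q(x,y)=x|_{g=1}$, is a $\Z\pi$-linear quasi-isomorphism.

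We can write $q\varphi(x,y)=(ax+by)|_{g=1}$, where $a$ and $b$ are $\Z G$-linear endomorphisms of $B$ with $\partial a=a\partial$ and $\partial b=-b\partial$. Moreover $a$ is an equivalence, since the inclusion $B\to C$ is a quasi-isomorphism. The formula $\psi(x,y)=(ax+by,ay)$ defines a chain map with $q\psi=q\varphi$. Since $C$ is free, $\psi$ is homotopic to $\varphi$. It is triangular, with torsion $\tau(a)-\tau(a)=0$.
\end{proof}

Identify $\Sy(J^1\R^d)$ with $T^*(\R^d\times\R_{>0})$ by $(s;x,y,z)\mapsto(x,t;ty,z)$, where $t=e^s$. An exact Lagrangian then lifts to a Legendrian in $J^1(\R^d\times\R_{>0})$. The lifts of $\Sy\Lambda$ are the sets
\begin{equation}\label{eq:lift}
\{(x,t;\,ty,z;\,tz+\mathrm{const}):(x,y,z)\in\Lambda,\ t>0\}.
\end{equation}
Put $E=N\times\Sp^1$ and view $\R^d$ as a subset of $\Sp^d$.

\begin{lem}\label{lem:gf}
Let $L$ be as in theorem \ref{thm:finite}. After applying a contactomorphism supported away from $\Lambda_D$, we may assume that $L$ lies over $J^1\R^d$ and is cylindrical outside a compact subset of $\{t_0<t<t_1\}$, and that the following holds. For every large $c$ there is a function
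\[F_c:\Sp^d\times[t_0,t_1]\times E\times\R^k\to\R,\]
equal to a nondegenerate quadratic form on $\R^k$ outside a compact set, whose critical points along the fibres $E\times\R^k$ are of two kinds.
\begin{enumerate}
\item At the \emph{remote} points, $F_c=\pm ct$.
\item The \emph{main} points are cut out transversally and generate a lift of $L$ which is independent of $c$. Their projection to $N$ induces an isomorphism $\pi_1L\cong\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L'$ be an inverse of $L$, and take an isotopy with fixed ends from $\Sy\Lambda_D$ to $L\odot L'$. It projects to a compact subset of the sphere of dimension at most $n+1<2n-1$. A contactomorphism supported near the point at infinity moves this subset into $J^1\R^d$.

Lift the isotopy to a Legendrian isotopy which is constant for small $t$. For large $t$ it is a translation in the last coordinate. We make it compactly supported by subtracting the $1$-jets of functions of $t$ supported above the non-cylindrical part of the isotopy. Choose $t_0<t_1$ so that the isotopy is constant for $t\leq t_0$ and its final stage is a lift of $L$ over $[t_0,t_1]$.

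Next we generate $\Lambda_D$. Take a function $\Sp^1\to[-c,c]$ with exactly two critical points, of values $\pm c$. Use it as a coordinate $w$ near one of its zeros, and regard it as a function on $E$. Extend the inclusion $D\subset N$ to an embedding $\iota$ of a neighbourhood of $D$. Translations of $\R^d$ then give coordinates $v$ on $N$ centred at $\iota(x)$, depending smoothly on $x$. At the point $(\iota(x),0)\in E$, insert the standard birth of a pair of critical points, with parameter $h(x)$. Since $h|_D$ is small, this yields $f:\Sp^d\times E\to\R$ whose fibrewise critical points are the old ones, with values $\pm c$, and those of the local model $w^3/3-h(x)w+|v|^2$. The latter generate $\Lambda_D$.

Let $\rho$ be a positive function on a circle which is the coordinate $t$ on an arc containing $[t_0,t_1]$ and the support of our isotopy. Put $A=\Sp^d\times\Sp^1$. The new critical points of $\rho f:A\times E\to\R$ generate a closed Legendrian in $J^1A$, which over the arc is a lift of $\Sy\Lambda_D$. Our isotopy of it is induced by a compactly supported contact Hamiltonian on $J^1A$, independent of $c$.

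Pull this Hamiltonian back to $J^1(A\times E)$. Its flow covers the original flow, fixes the $E$-coordinate, and multiplies the dual coordinate $p_E$ by a positive factor. Let $\Sigma$ be the image of the $1$-jet of $\rho f$ at time $1$. It is Legendrian isotopic to the zero section, so by Chekanov's theorem \cite{Che96} it has a generating function $F_c$ on $A\times E\times\R^k$ which is quadratic at infinity.

The critical points of $F_c$ along $E\times\R^k$ correspond to $\Sigma\cap\{p_E=0\}$, that is, to the images under the flow of the fibrewise critical points of $\rho f$. For large $c$ the old ones do not move, and we call them remote. The others are cut out transversally, and over $[t_0,t_1]$ they generate the lift of $L$. Over $t_0$, their projection to $N$ is the fold map followed by $\iota$, which is an isomorphism on $\pi_1$. Since $L$ is an h-cobordism, this proves the lemma.
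\end{proof}

\begin{proof}[Proof of theorem \ref{thm:finite}]
Consider the difference function
\[\Delta(x,t,\eta,\eta')=F_c(x,t,\eta)-F_{3c}(x,t,\eta')\]
and its restrictions $\Delta_t$ to fixed values of $t$. They differ from a nondegenerate quadratic form by functions with bounded differential, so Morse theory applies to them as in the compact case.

Any critical point of $\Delta$ or $\Delta_t$ is a pair of fibrewise critical points. On pairs of main points, $|\Delta|$ is bounded independently of $c$. On the other pairs it tends uniformly to infinity with $c$. Fix $c$ and $R$ so that $|\Delta|<R$ on the former and $|\Delta|>R$ on the latter. In the range $|\Delta|\leq R$ we have the following.
\begin{enumerate}
\item[(a)] Since $L$ is embedded, the critical set of $\Delta$ is a Morse--Bott copy of $L$ at level $0$.
\item[(b)] For $i=0,1$, the critical points of $\Delta_{t_i}$ are the pairs of points $(x,y,z)$, $(x,y,z')$ of $\Lambda_D$. By \eqref{eq:lift}, $\Delta=t_i(z-z')$ and $\partial_t\Delta=z-z'$ at such a point. The pairs with $z=z'$ form a Morse--Bott copy $\Lambda_i$ of $\Lambda_D$. The others lie over the critical points of $h|_D$ and are nondegenerate.
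\end{enumerate}
Choose $\eps>0$ smaller than the absolute values of the non-zero critical values in (b). Divide $I=[-R,R]$ into $I_-=[-R,-\eps]$, $I_0=[-\eps,\eps]$ and $I_+=[\eps,R]$.

For each of these four intervals $J=[a,b]$, let $C(J)$ be the chain complex of the pair $(\{\Delta\leq b\},\{\Delta\leq a\})$, with its simple homotopy type given by Morse theory. The coefficients are $\Z\pi$, pulled back by the $N$-coordinate of $\eta$. Define $C_i(J)$ in the same way from $\Delta_{t_i}$. Let $\Gamma$ be the finite group of automorphisms of $\Z\pi$ of the form $g\mapsto\chi(g)\beta(g)$, with $\beta\in\Aut\pi$ and $\chi:\pi\to\{\pm1\}$ a character. It acts on $\Wh(\pi)$ and on based complexes.

\medskip
\emph{Step 1: the inclusion $C_1(I)\to C(I)$ is a simple equivalence.} The numbers $\pm R$ are regular values of every $\Delta_t$, so the pairs of sublevel sets form a trivial family over $[t_0,t_1]$.

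\medskip
\emph{Step 2: the inclusions $C_1(I_-)\to C(I_-)$ and $C_0(I_+)\to C(I_+)$ are simple equivalences.} In these ranges $\Delta$ has no critical point. A critical point of its restriction to the boundary changes the homotopy type of the sublevel set only if $\Delta$ increases in the inward direction. In that case it contributes the same cell as it does for the boundary (see for example \cite{Lau11}). By (b), the contributing points are those over $t_1$ in the range $I_-$, and those over $t_0$ in the range $I_+$.

\medskip
\emph{Step 3: the inclusion $C_1(I_0)\to C(I_0)$ is an equivalence with torsion $\pm\gamma\,\tau(L,\Lambda_1)$ for some $\gamma\in\Gamma$.} By (a) and (b), these are the complexes of the Thom pairs of the negative normal bundle over $\Lambda_1$ and over $L$. Their quotient is the cellular complex of $(L,\Lambda_1)$, shifted by the rank of this bundle and twisted by its orientation character.

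\medskip
The complexes $C_1(I)$ and $C(I)$ are filtered, with graded pieces corresponding to $I_-$, $I_0$ and $I_+$. By additivity of torsion, the three steps show that $C_1(I_+)\to C(I_+)$ is an equivalence with torsion opposite to that of step 3. Using step 2 again, we obtain
\begin{equation}\label{eq:equiv}
\text{an equivalence }C_1(I_+)\to C_0(I_+)\text{ with torsion }\pm\gamma\,\tau(L,\Lambda_1).
\end{equation}

\emph{Step 4: each $C_i(I_+)$ is simply equivalent to a shift of $\gamma_iC_D$ for some $\gamma_i\in\Gamma$, where $C_D$ is the complex of $(D,\partial D)$.} Put $\delta=\Delta_{t_i}$ and $\ell=\frac43t_ih^{3/2}$, and view $\delta$ as a family of functions over $\Sp^d$. Its fibrewise critical points with values in $I_+$ are the pairs (upper sheet, lower sheet) over $D_\eps=\{\ell\geq\eps\}\cong D$. They form a section $Z$ over $D_\eps$, on which $\delta=\ell$, and they are fibrewise nondegenerate. By the Morse lemma with parameters,
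\[\delta=\ell(x)+|\zeta_+|^2-|\zeta_-|^2\]
on a neighbourhood of $Z$, identified with a neighbourhood of the zero section in a sum of Euclidean bundles $\nu_+\oplus\nu_-$.

Lift a Morse--Smale gradient of $\ell$ to this neighbourhood using metric connections, cut it off, and add the fibrewise gradient of $\delta$. The resulting vector field is a pseudo-gradient for $\delta$ in the range $I_+$. Along its trajectories $\ell$ does not decrease, and $\delta-\ell$ increases strictly outside $Z$. As $\delta-\ell$ vanishes on $Z$, all trajectories between critical points lie in $Z$, and they are transverse.

So the Morse complex of $\delta$ is that of $\ell$ on $(D_\eps,\partial D_\eps)$, shifted by the rank of $\nu_-$ and twisted by its orientation character. The coefficients come from the map $D_\eps\to\Lambda_i\to N$ given by the upper sheet, which is an isomorphism on $\pi_1$ by lemma \ref{lem:gf}. This proves step 4.

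\medskip
The two shifts agree, because the homology of $C_D$ is non-zero and bounded. Hence \eqref{eq:equiv} gives an equivalence $\gamma_1C_D\to\gamma_0C_D$ with torsion $\pm\gamma\,\tau(L,\Lambda_1)$. By lemma \ref{lem:simple}, the torsion of such an equivalence depends only on $\gamma_0$ and $\gamma_1$. As $\Gamma$ is finite, there are finitely many possibilities for $\tau(L,\Lambda_1)$. By duality the same holds for $\tau(L,\Lambda_0)$.
\end{proof}

\section{Examples}

\paragraph{\textbf{Non-diffeomorphic examples in dimension $9$}}
For large odd $m$, the connected sum $N$ of $m$ copies of $\Sp^2\times\Sp^2$ is homeomorphic to infinitely many pairwise non-diffeomorphic smooth manifolds $N_j$ \cite{Par02}; one can take $m=11$ \cite{BH23}. By Wall's theorem \cite{Wal64}, each $N_j$ is smoothly h-cobordant to $N$. By Stallings' theorem, these $5$-dimensional h-cobordisms are invertible.

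The manifold $N$ is the double of a boundary connected sum $D\subset\R^4$ of copies of $\Sp^2\times\mathbb D^2$. So it embeds as $\Lambda_D$ in any contact $9$-manifold. Theorem \ref{thm:embed} and proposition \ref{prop:mazur} provide Legendrians $\Lambda_j\cong N_j$ with $\Lambda_j\approx\Lambda_D$.

\bigskip
\paragraph{\textbf{Non-homeomorphic examples in dimension at least $11$}}
Let $D$, $N$ and $\pi$ be as in \eqref{eq:D}. By the Bass--Heller--Swan theorem, $\Wh(\pi)$ contains the direct sum $\Nil_+\oplus\Nil_-$ of two copies of $NK_1(\Z G)$, which are exchanged by the involution. The group $NK_1(\Z G)$ is infinite (\cite{Wei09}, see also \cite{NNP23}). For $\sigma\in\Nil_+$, let $(L_\sigma;N,N_\sigma)$ be an h-cobordism with torsion $\sigma$. By \eqref{eq:torsion}, the induced equivalences $f_\sigma:N_\sigma\to N$ have pairwise distinct torsions, and so do the doubles of the $L_\sigma$.

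Suppose that $\varphi:N_\sigma\to N_{\sigma'}$ is a homeomorphism. It is simple by Chapman's theorem \cite{Cha74}. The self-equivalence $g=f_{\sigma'}\varphi f_\sigma^{-1}$ of $N$ then satisfies
\[\tau(f_{\sigma'})=\tau(g)+g_*\tau(f_\sigma).\]
By lemma \ref{lem:simple}, $\tau(g)$ depends only on $g_*\in\Aut\pi$. So for a given $\sigma$ there are finitely many possible $\sigma'$, and the $N_\sigma$ represent infinitely many homeomorphism types. Embed $N$ as $\Lambda_D$ in a Darboux chart of $M$, and apply theorem \ref{thm:embed} and proposition \ref{prop:mazur} to the $L_\sigma$. This completes the proof of theorem \ref{thm:main}(1).

\bigskip
\paragraph{\textbf{No examples in dimension at most $7$}}
If $\Lambda\approx\Lambda'$, then $\R\times\Lambda\cong\R\times\Lambda'$, and we may treat one component at a time. The case $d\leq2$ was dealt with in the proof of theorem \ref{thm:list}. Closed orientable $3$-manifolds whose products with $\R$ are diffeomorphic are themselves diffeomorphic. This follows from geometrization and the work of Kwasik--Schultz and Turaev; see \cite[section 6]{HJ18}.

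Suppose now that $d=3$, that $M$ is spin and that $\Lambda$, $\Lambda'$ are non-orientable. Since $\xi|_\Lambda\cong T\Lambda\oplus T\Lambda$, we have $w_1(\Lambda)^2=0$. So $\Lambda$ contains no two-sided projective plane, and neither does $\Lambda'$. Their prime summands are therefore aspherical, spherical, or $\Sp^2$-bundles over $\Sp^1$. A non-orientable connected sum is determined by its unoriented irreducible summands and its number of bundle summands.

By the Grushko and Kurosh theorems, the fundamental group determines this number and the groups of the aspherical summands. It then determines these summands themselves (see \cite[chapter 2]{AFW15} in the orientable case and \cite{Hei69} otherwise). Finally, the spherical summands of the orientation cover are exactly those of the manifold, each taken twice. The orientation covers of $\Lambda$ and $\Lambda'$ are diffeomorphic by the orientable case, so the spherical summands agree too. This proves theorem \ref{thm:main}(2).

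\bigskip
\paragraph{\textbf{Formally isotopic examples in the sphere}}
Let $2n-1\geq11$, and take $D$ as in \eqref{eq:D} and the h-cobordisms $L_\sigma$ above. By proposition \ref{prop:double}, the double of $L_\sigma$ embeds in $\Sy\Sp^{2n-1}$ as an invertible cobordism $(K_\sigma;\Lambda_D,\Lambda_\sigma)$, with $\Lambda_\sigma$ formally isotopic to $\Lambda_D$. By proposition \ref{prop:mazur}, $\Lambda_\sigma\approx\Lambda_D$.

Suppose that $\Lambda_\sigma$ is Legendrian isotopic to $\Lambda_{\sigma'}$. Composing $K_\sigma$, the trace of the isotopy and an inverse of $K_{\sigma'}$ gives an invertible cobordism from $\Lambda_D$ to itself. Its torsion is $\tau(K_\sigma)-\beta_*\tau(K_{\sigma'})$ for some $\beta\in\Aut\pi$. By theorem \ref{thm:finite}, a given $\sigma$ leaves finitely many possibilities for $\tau(K_{\sigma'})$, hence for $\sigma'$. So the $\Lambda_\sigma$ represent infinitely many Legendrian isotopy classes.

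\bigskip
\paragraph{\textbf{Formally isotopic examples in dimension $9$}}
Let $g$ generate $\Z/5$. The unit $u=g+g^{-1}-1$ generates $\Wh(\Z/5)\cong\Z$ \cite{Mil66} and is fixed by the involution. Let $P$ be the wedge of $\Sp^2$ and the $2$-complex of the presentation $\langle g\mid g^5\rangle$. Let $V$ be a smooth regular neighbourhood of a copy of $P$ in $\R^5$.

Consider the self-map of $P$ which is the identity on the presentation complex and sends $\Sp^2$ to the class $u\cdot[\Sp^2]$. It is a homotopy equivalence with torsion $u$. By general position it is homotopic to an embedding in $\interior V$. Let $V'$ be a regular neighbourhood of its image, and put $N=\partial V'$ and $L=V\setminus\interior V'$. The spines have codimension $3$, so both boundary components of $L$ carry its fundamental group $\Z/5$. By excision, $L$ is an h-cobordism starting from $N$ with torsion $u$. It is invertible by Stallings' theorem. By \eqref{eq:torsion} its double has torsion $2u$, written additively, and the double induces the identity on $\pi_1N$.

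Start from the conormal $\Lambda_0$ in the unit cotangent bundle of $N\times\Sp^1$, and apply proposition \ref{prop:double} repeatedly to $L$. We obtain Legendrians $\Lambda_k\approx\Lambda_0$, $k\geq0$, all formally isotopic to $\Lambda_0$. The invariant of corollary \ref{cor:conormal} takes the value $2ku$ on $\Lambda_k$, so no two of them are Legendrian isotopic. This completes the proof of theorem \ref{thm:formal}.

\end{document}
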